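\documentclass[a4paper,11pt]{article}
\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\bp}{\mathbf{p}}
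\newcommand{\bw}{\mathbf{w}}
\newcommand{\bQG}{\mathbf{Q}_{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vpi}{\varpi}
\newcommand{\af}{\mathrm{af}}
\newcommand{\sell}{\ell^{\frac{\infty}{2}}}
\newcommand{\SA}{\mathcal{A}^{\frac{\infty}{2}}}
\newcommand{\SB}{\mathrm{BG}^{\frac{\infty}{2}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\pra}[1]{(\!(#1)\!)}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gch}{gch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\QBG}{QBG}
\newenvironment{enu}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}

\title{\Large\bf Identities of inverse Chevalley type for graded characters of\\
level-zero Demazure submodules: all types and all weights}
\author{Claude}
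\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every untwisted quantum affine algebra and every weight $\mu$, we expand the product $e^{\mu}\gch V_{x}^{-}(\lambda)$ as an explicit finite sum of graded characters of level-zero Demazure submodules. The sum is indexed by directed paths in the semi-infinite Bruhat graph, and no dominance condition on $\lambda$ is needed. This gives the inverse Chevalley formula for the semi-infinite flag manifold in arbitrary type. When $\mu$ is minuscule, the identity is cancellation-free. We deduce the cancellation-free identities in type $C$ conjectured by Kouno--Naito--Orr, and determine the integer left unspecified in their conjecture. We also prove the inverse Chevalley formula in type $E_{8}$ conjectured by Lenart--Naito--Orr--Sagaki.
\end{abstract}

\section{Introduction}

The aim of this paper is to establish identities of inverse Chevalley type for the graded characters of level-zero Demazure submodules, with no restriction on the Lie type or on the weight.

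Let $\Fg$ be a complex simple Lie algebra with weight lattice $P$, dominant weights $P^{+}$, and Weyl group $W$. Let $\Fg_{\af}$ be its untwisted affinization, with Weyl group $W_{\af}=W\ltimes Q^{\vee}$. To $x\in W_{\af}$ and $\lambda\in P^{+}$ one attaches the Demazure submodule $V_{x}^{-}(\lambda)$ of the level-zero extremal weight module $V(\lambda)$ over $U_{\mathsf{q}}(\Fg_{\af})$. We put $\gch V_{x}^{-}(\lambda):=0$ for $\lambda\in P\setminus P^{+}$. The identities of Chevalley type, due to Kato--Naito--Sagaki \cite{KNS}, Naito--Orr--Sagaki \cite{NOS}, Lenart--Naito--Sagaki \cite{LNS}, and Kouno--Lenart--Naito \cite{KLN}, expand $\gch V_{x}^{-}(\lambda+\mu)$ in terms of the $e^{\nu}\gch V_{y}^{-}(\lambda)$; they are known in all types. An \emph{identity of inverse Chevalley type} is an expansion in the opposite direction,
\begin{equation}\label{eq:intro}
e^{\mu}\gch V_{x}^{-}(\lambda)=\sum_{y\in W_{\af},\ \nu\in P}d_{x,\mu}^{y,\nu}\gch V_{y}^{-}(\lambda+\nu),
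\end{equation}
with coefficients $d_{x,\mu}^{y,\nu}\in\BZ[q,q^{-1}]$ that do not depend on $\lambda$.

Less is known about \eqref{eq:intro}. Orr \cite{O} showed that the sum is finite in simply-laced types. In these types, with $E_{8}$ excluded, the coefficients were computed by Kouno--Naito--Orr--Sagaki \cite{KNOS} for minuscule $\mu$, and by Lenart--Naito--Orr--Sagaki \cite{LNOS} for all $\mu$. The formula of \cite{LNOS} is conjectured there to hold in type $E_{8}$ as well. In type $C_{n}$, Kouno--Naito--Orr \cite{KNO} treated $\mu=\pm\ve_{k}$ by a recursion which produces alternating sums. They removed the cancellations in one half of the cases and made a conjecture for the other half. Their identities were used in \cite{KN} to present the quantum $K$-ring of the flag manifold of type $C$. Related results that are not tied to one type, but do not give the coefficients in \eqref{eq:intro}, are Kato's embedding of the equivariant $K$-group of the affine Grassmannian into a Heisenberg algebra \cite{Kat2}, and the minuscule relations in quantum $K$-theory of \cite{BHIKY}. To our knowledge, no explicit identity \eqref{eq:intro} was available for general $x$ in types $B_{n}$ ($n\ge3$), $E_{8}$, $F_{4}$, $G_{2}$.

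We now state our results; the notation is explained in Sections~\ref{sec:chains} and \ref{sec:results}. An \emph{affine $\mu$-chain} $\Gamma$ is a finite list of affine roots with some decorations, and $\SA(x,\Gamma)$ is the set of its sublists that label a directed path from $x$ in the semi-infinite Bruhat graph.

\begin{ithm}[= Theorem~\ref{thm:main}]\label{ithm:1}
Let $\Fg$ be of arbitrary type, $\mu\in P$, and $\Gamma$ an affine $\mu$-chain. For all $x\in W_{\af}$ and all $\lambda\in P$,
\begin{equation*}
e^{\mu}\gch V_{x}^{-}(\lambda)=\sum_{A\in\SA(x,\Gamma)}(-1)^{n(A)}q^{\deg(A)}\gch V_{\ed(A)}^{-}(\lambda+\wt(A)).
\end{equation*}
\end{ithm}

In particular, the sum in \eqref{eq:intro} is finite in every type, as expected in \cite{KNOS}. The dominance assumptions on $\lambda$ made in \cite{KNO} turn out to be unnecessary.

\begin{ithm}[see Theorem~\ref{thm:minuscule}]\label{ithm:2}
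Let $\Fg$ be of arbitrary type, $\mu$ a minuscule weight (not necessarily dominant), and $\Gamma$ the standard affine $\mu$-chain. Then the elements $\ed(A)$, $A\in\SA(x,\Gamma)$, are pairwise distinct. Hence the identity of Theorem~\ref{ithm:1} is cancellation-free.
\end{ithm}

The conjecture in \cite[Sect.~4.3]{KNO} asserts a cancellation-free identity for $e^{-w\ve_{m}}\gch V_{wt_{\xi}}^{-}(\lambda)$ in type $C_{n}$. It involves an unspecified integer $l$ with $m\le l\le n$, which was expected there to be $m$ or $n$.

\begin{ithm}[see Theorem~\ref{thm:C}]\label{ithm:3}
Conjectures~4.7 and 4.8 of \cite{KNO} are true. The integer $l$ is unique, and is given by
\begin{equation*}
l=\max\bigl\{k\in\{m,\ldots,n\}\bigm|\sgn(w(m))\cdot(|w(k)|-|w(m)|)\ge0\bigr\}.
\end{equation*}
Every value between $m$ and $n$ occurs; thus $l$ need not be $m$ or $n$.
\end{ithm}

\begin{ithm}[see Theorem~\ref{thm:ADE}]\label{ithm:4}
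The inverse Chevalley formula of \cite{LNOS} holds in all simply-laced types, including $E_{8}$.
\end{ithm}

For non-minuscule $\mu$, terms in Theorem~\ref{ithm:1} may cancel (Example~\ref{ex:cancel}), and we do not give a cancellation-free form in that case.

Theorem~\ref{ithm:1} has a geometric translation. Let $G$ be the simply-connected group with Lie algebra $\Fg$, $H$ its maximal torus, and $\bQG$ the semi-infinite flag manifold. The group $K_{H\times\BC^{*}}(\bQG)$ embeds into the space of functions of $\lambda\in P$, taken modulo those vanishing on a translate of $P^{+}$. Under this embedding $[\CO_{\bQG(y)}\otimes\CO(\nu)]$ goes to $\gch V_{y}^{-}(-w_{\circ}(\lambda+\nu))$; see \cite{KNS} and the introductions of \cite{NOS,KNO}. So for $x=wt_{\xi}$ with $\xi$ a sum of positive coroots, we obtain the \emph{inverse Chevalley formula}
\begin{equation}\label{eq:K}
e^{\mu}\cdot[\CO_{\bQG(x)}]=\sum_{A\in\SA(x,\Gamma)}(-1)^{n(A)}q^{\deg(A)}\,[\CO_{\bQG(\ed(A))}\otimes\CO(-w_{\circ}\wt(A))].
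\end{equation}

Let us describe the proof and its sources. We attach an operator to each hyperplane of an arrangement, and multiply these operators along a path. This is the method of Lenart--Postnikov \cite{LP}, which rests on the Bruhat operators and Yang--Baxter equation of Brenti--Fomin--Postnikov \cite{BFP}. Our standard chains are level-zero analogs of the lexicographic chains used for Kac--Moody flag manifolds by Lenart--Shimozono \cite{LS}. The new point is the choice of the arrangement. It lives in the space of affine weights of \emph{small positive level}, where the roots $\gamma$ and $\delta-\gamma$ give disjoint hyperplanes. The resulting operators form a representation of $P$ and satisfy the Leibniz rule with respect to all affine Demazure operators. This reduces Theorem~\ref{ithm:1} to a single known identity for each fundamental weight; the idea of propagating that identity by Demazure operators goes back to \cite{NOS}. We use neither a limit from the double affine Hecke algebra nor a decomposition of $\mu$ into minuscule weights.

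The paper is arranged as follows. Section~\ref{sec:setting} sets up the graphs and chains that we use, and Section~\ref{sec:Demazure} lists the known facts on graded characters. Section~\ref{sec:results} contains the precise statements and some examples. Theorem~\ref{ithm:1} is proved in Section~\ref{sec:proof}, and the other three theorems in Section~\ref{sec:proof2}.

\section{Basic setting}\label{sec:setting}

\subsection{Lie algebras and root systems}

Let $\Delta\supset\Delta^{+}\supset\{\alpha_{i}\}_{i\in I}$ be the roots, positive roots and simple roots of $\Fg$. We write $\theta$ for the highest root, $\vpi_{i}$ for the fundamental weights, $\rho$ for their sum, $Q^{\vee}$ for the coroot lattice, and $w_{\circ}$ for the longest element of $W$.

For $\Fg_{\af}$, let $\Fh_{\af}$ be the Cartan subalgebra, $c$ the canonical central element, and $\delta$ the null root. Put $I_{\af}=I\sqcup\{0\}$ and $\alpha_{0}=\delta-\theta$, and let $\Lambda_{i}$, $i\in I_{\af}$, be the fundamental weights. The set of real roots is $\Delta_{\af}=\Delta+\BZ\delta$, with positive part $\Delta_{\af}^{+}$. For $\beta=\gamma+k\delta\in\Delta_{\af}$ we put $\cl(\beta):=\gamma$; we have
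\begin{equation*}
s_{\beta}=s_{\gamma}t_{k\gamma^{\vee}},\qquad\beta^{\vee}=\gamma^{\vee}+kr_{\gamma}c,\qquad\text{where }r_{\gamma}:=|\theta|^{2}/|\gamma|^{2}.
\end{equation*}
Set $r:=\max_{\gamma}r_{\gamma}\in\{1,2,3\}$. The group $W_{\af}$ acts on $P^{0}:=P\oplus\BZ\delta$, with $t_{\xi}\nu=\nu-\pair{\nu}{\xi}\delta$. We write $q=e^{\delta}$, so that $\BZ[P^{0}]=\BZ[q,q^{-1}][P]$. Finally, we set
\begin{equation*}
\Sigma:=\Delta^{+}\sqcup(\delta-\Delta^{+})\subset\Delta_{\af}^{+}.
\end{equation*}
The map $\cl:\Sigma\to\Delta$ is a bijection, and $\Sigma$ is stable under $\beta\mapsto\delta-\beta$.

\subsection{The quantum and semi-infinite Bruhat graphs}

The \emph{quantum Bruhat graph} $\QBG(W)$ of \cite{BFP} has an edge $w\xrightarrow{\alpha}ws_{\alpha}$, for $w\in W$ and $\alpha\in\Delta^{+}$, when $\ell(ws_{\alpha})-\ell(w)$ equals $1$ (a Bruhat edge) or $1-2\pair{\rho}{\alpha^{\vee}}$ (a quantum edge). For a directed path $\bp$, we denote by $\ed(\bp)$ its last vertex, and by $\down(\bp)$ the sum of the coroots of the labels of its quantum edges.

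Put $\sell(wt_{\xi}):=\ell(w)+2\pair{\rho}{\xi}$. The \emph{semi-infinite Bruhat graph} $\SB$ (see \cite{INS}) has vertex set $W_{\af}$, and an edge $x\xrightarrow{\beta}s_{\beta}x$, for $\beta\in\Delta_{\af}^{+}$, when $\sell(s_{\beta}x)=\sell(x)+1$. Note that its labels act on the left. The graph is invariant under right multiplication by translations.

A \emph{reflection order} on the positive roots of a Coxeter group is a total order in which every root that is a positive linear combination of two other positive roots lies between them. The reverse of a reflection order is again one.

\begin{thm}[{\cite[Proposition~4.3]{D}}]\label{thm:Dyer}
Fix a reflection order for a Coxeter group, and let $u\le v$ in the Bruhat order. There is exactly one saturated chain $u<s_{\beta_{1}}u<s_{\beta_{2}}s_{\beta_{1}}u<\cdots<v$ whose labels $\beta_{1},\beta_{2},\ldots$ increase.
\end{thm}

The following facts are standard, and we include the short proofs.

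\begin{lem}\label{lem:SB}
Let $x=wt_{\xi}\in W_{\af}$ and $\beta=\gamma+k\delta\in\Delta_{\af}^{+}$, and put $\alpha:=w^{-1}\gamma=\cl(x^{-1}\beta)$.
\begin{enu}
\item The integer $\sell(s_{\beta}x)-\sell(x)$ is positive if $\alpha\in\Delta^{+}$, and negative otherwise. It is $\pm1$ if $\beta=\alpha_{i}$ with $i\in I_{\af}$.
\item There is an edge $x\xrightarrow{\beta}s_{\beta}x$ if and only if $\beta\in\Sigma$, $\alpha\in\Delta^{+}$, and $w\xrightarrow{\alpha}ws_{\alpha}$ is an edge of $\QBG(W)$. In this case $s_{\beta}x=ws_{\alpha}t_{\xi+k\alpha^{\vee}}$, where $k=0$ for a Bruhat edge and $k=1$ for a quantum edge.
\item For a reflection order on $\Delta_{\af}^{+}$ and $y\in W_{\af}$, there is at most one directed path from $x$ to $y$ in $\SB$ with increasing labels.
\item The element $x$ is obtained from some translation by successive left multiplications by simple reflections, each of which lowers $\sell$.
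\end{enu}
\end{lem}

\begin{proof}
We have $s_{\beta}x=ws_{\alpha}t_{\xi+k\alpha^{\vee}}$, so the integer in (1) is $\ell(ws_{\alpha})-\ell(w)+2k\pair{\rho}{\alpha^{\vee}}$. Since $\ell(s_{\alpha})\le2|\pair{\rho}{\alpha^{\vee}}|-1$ by \cite[Lemma~4.3]{BFP}, this gives (2) and the first assertion of (1).

If $\eta\in Q^{\vee}$ is regular antidominant and $v\in W$, then $\ell(vt_{\eta})=-2\pair{\rho}{\eta}-\ell(v)$ (see \cite[Sect.~2.4]{M}). Hence, for a finite subset $F\subset W_{\af}$ and sufficiently dominant $\zeta\in Q^{\vee}$,
\begin{equation*}
\ell(yt_{-\zeta})=2\pair{\rho}{\zeta}-\sell(y)\qquad(y\in F).
\end{equation*}
The second assertion of (1) follows. Also, $y\mapsto yt_{-\zeta}$ turns a directed path inside $F$ into a saturated Bruhat chain read downward, with the same labels. So (3) follows from Theorem~\ref{thm:Dyer} for the reverse order. For (4), take $F=\{x\}$, and apply to $t_{\zeta}$ the letters of a reduced word of $xt_{-\zeta}$. This reaches $x$ in $\sell(t_{\zeta})-\sell(x)$ steps, so every step lowers $\sell$.
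\end{proof}

\subsection{Affine \texorpdfstring{$\mu$}{mu}-chains}\label{sec:chains}

Let $\Fh_{\af,\BR}^{*}$ be the real span of the $\Lambda_{i}$ and $\delta$, and put
\begin{equation*}
\CD:=\{p\in\Fh_{\af,\BR}^{*}/\BR\delta\mid0<\pair{p}{c}<1/r\},\qquad H_{\beta,k}:=\{p\in\CD\mid\pair{p}{\beta^{\vee}}=k\}.
\end{equation*}
The set $\CD$ is open and convex. The group $W_{\af}$ acts on it, and $P^{0}$ acts by translations, with $\delta$ acting trivially. We call the $H_{\beta,k}$ with $\beta\in\Sigma$ and $k\in\BZ$ \emph{walls}. They form a locally finite arrangement which is stable under $P^{0}$. For $\beta\in\Sigma$ and $p\in\CD$ we have
\begin{equation}\label{eq:strip}
\pair{p}{\beta^{\vee}}+\pair{p}{(\delta-\beta)^{\vee}}=r_{\cl(\beta)}\pair{p}{c}\in(0,1).
\end{equation}
This has two consequences. First, two distinct walls $H_{\beta,k}$, $H_{\beta',k'}$ with $\cl(\beta')=\pm\cl(\beta)$ are disjoint. Second, on
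\begin{equation*}
\CC:=\{p\in\CD\mid\pair{p}{\alpha_{i}^{\vee}}>0\text{ for all }i\in I_{\af}\}
\end{equation*}
we have $0<\pair{p}{\beta^{\vee}}<1$ for all $\beta\in\Sigma$, so $\CC$ is a chamber of the arrangement.

We say that $p$ is \emph{generic} if the numbers $1$ and $\pair{p}{\alpha_{i}^{\vee}}$, $i\in I_{\af}$, are linearly independent over $\mathbb{Q}$. This property is preserved by $W_{\af}$ and $P^{0}$. We fix a generic point $p_{\circ}\in\CC$ with $\pair{p_{\circ}}{c}<1/(2r)$; then $0<\pair{p_{\circ}}{\beta^{\vee}}<1/2$ for all $\beta\in\Sigma$.

A \emph{path in $\CD$} is a piecewise linear path whose endpoints lie on no wall, and which crosses the walls transversally and one at a time. Its \emph{chain} is the list $\Gamma=((\beta_{j},k_{j},\sigma_{j}))_{1\le j\le N}$, where $H_{\beta_{j},k_{j}}$ is the $j$-th wall crossed, and $\sigma_{j}$ is $1$ or $-1$ according as $\pair{\cdot}{\beta_{j}^{\vee}}$ increases or decreases at that crossing.

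\begin{defn}
Let $\mu\in P$. An \emph{affine $\mu$-chain} is the chain of a path in $\CD$ from $\CC$ to $\CC+\mu$. The \emph{standard} one is the chain of the segment from $p_{\circ}$ to $p_{\circ}+\mu$.
\end{defn}

Explicitly, the standard chain consists of the triples
\begin{equation*}
(\beta,k,1)\ \text{ with }\ 0<k\le\pair{\mu}{\beta^{\vee}},\qquad(\beta,k,-1)\ \text{ with }\ \pair{\mu}{\beta^{\vee}}<k\le0\qquad(\beta\in\Sigma),
\end{equation*}
listed in increasing order of $(k-\pair{p_{\circ}}{\beta^{\vee}})/\pair{\mu}{\beta^{\vee}}$. These numbers are distinct because $p_{\circ}$ is generic.

\begin{defn}
Let $\Gamma=((\beta_{j},k_{j},\sigma_{j}))_{1\le j\le N}$ be a chain, and $x\in W_{\af}$. A subset $A=\{j_{1}<\cdots<j_{s}\}$ of $\{1,\ldots,N\}$ is \emph{$x$-admissible} if there is a directed path
\begin{equation*}
x=x_{0}\xrightarrow{\beta_{j_{1}}}x_{1}\xrightarrow{\beta_{j_{2}}}\cdots\xrightarrow{\beta_{j_{s}}}x_{s}=:\ed(A)
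\end{equation*}
in $\SB$. Let $\SA(x,\Gamma)$ be the set of $x$-admissible subsets, and put $n(A):=\#\{j\in A\mid\sigma_{j}=1\}$. If $\Gamma$ is an affine $\mu$-chain, we define $\wt(A)\in P$ and $\deg(A)\in\BZ$ by
\begin{equation}\label{eq:wt}
\wt(A)+\deg(A)\delta:=x_{s}^{-1}\mu+\sum_{u=1}^{s}k_{j_{u}}x_{u-1}^{-1}\beta_{j_{u}}
=x^{-1}\mu+\sum_{u=1}^{s}\bigl(k_{j_{u}}-\pair{\mu}{\beta_{j_{u}}^{\vee}}\bigr)x_{u-1}^{-1}\beta_{j_{u}}.
\end{equation}
\end{defn}

By Lemma~\ref{lem:SB}\,(2), all of these data can be read off from the finite graph $\QBG(W)$.

\section{Level-zero Demazure submodules over quantum affine algebras}\label{sec:Demazure}

For $\lambda\in P^{+}$, let $V(\lambda)$ be Kashiwara's extremal weight module \cite{Kas}, with extremal vectors $v_{x}$ of weight $x\lambda$ for $x\in W_{\af}$. The \emph{level-zero Demazure submodule} is $V_{x}^{-}(\lambda):=U_{\mathsf{q}}^{-}(\Fg_{\af})v_{x}$. Its character, with $e^{\delta}$ written as $q$, is the graded character $\gch V_{x}^{-}(\lambda)\in\BZ\pra{q^{-1}}[P]$. From now on we abbreviate
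\begin{equation*}
f_{x}(\lambda):=\gch V_{x}^{-}(\lambda)\quad(\lambda\in P^{+}),\qquad f_{x}(\lambda):=0\quad(\lambda\in P\setminus P^{+}).
\end{equation*}

For $i\in I_{\af}$, the Demazure operator $D_{i}$ is the $\BZ\pra{q^{-1}}$-linear operator on $\BZ\pra{q^{-1}}[P]$ given by $D_{i}e^{\nu}=(e^{\nu}-e^{\alpha_{i}}e^{s_{i}\nu})/(1-e^{\alpha_{i}})$. It satisfies the Leibniz rule
\begin{equation}\label{eq:Leibniz}
D_{i}(gf)=(s_{i}g)\,D_{i}f+\frac{g-s_{i}g}{1-e^{\alpha_{i}}}\,f\qquad(g\in\BZ[P^{0}]).
\end{equation}
We denote by $s_{i}\star x$ whichever of $x$ and $s_{i}x$ has the smaller value of $\sell$. The proof of Theorem~\ref{ithm:1} uses only the following three properties of graded characters.

\begin{prop}\label{prop:known}
Let $\lambda\in P$ and $x\in W_{\af}$.
\begin{enu}
\item $f_{xt_{\xi}}(\lambda)=q^{-\pair{\lambda}{\xi}}f_{x}(\lambda)$ for $\xi\in Q^{\vee}$.
\item $D_{i}f_{x}(\lambda)=f_{s_{i}\star x}(\lambda)$ for $i\in I_{\af}$.
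\item $e^{\vpi_{j}}f_{e}(\lambda)=f_{e}(\lambda+\vpi_{j})-f_{s_{j}}(\lambda+\vpi_{j})$ for $j\in I$.
\end{enu}
\end{prop}

\begin{proof}
Let $\lambda\in P^{+}$. Part (1) is \cite[Proposition~D.1]{KNS}. Part (2) is the Demazure character formula of \cite[Theorem~A]{Kat1}; see also \cite[Sect.~6]{NOS} and \cite[Sect.~2]{O}. Part (3) is the identity of Chevalley type \cite[Corollary~4]{NOS} for the weight $-\vpi_{j}$ and the identity element.

Let $\lambda\notin P^{+}$. Then (1) and (2) are trivial, and so is (3) unless $\lambda+\vpi_{j}\in P^{+}$. In that case $\pair{\lambda+\vpi_{j}}{\alpha_{j}^{\vee}}=0$. Hence $v_{s_{j}}=v_{e}$ in $V(\lambda+\vpi_{j})$, and both sides of (3) vanish.
\end{proof}

The next fact shows that the coefficients in \eqref{eq:intro} are unique. It is proved for all types in \cite[Sect.~2]{O}, on the basis of \cite{KNS}.

\begin{prop}\label{prop:indep}
A nontrivial finite $\BZ[q,q^{-1}]$-linear combination of the functions $\lambda\mapsto f_{y}(\lambda+\nu)$, for $y\in W_{\af}$ and $\nu\in P$, does not vanish identically on any translate of $P^{+}$.
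\end{prop}

\section{Main results}\label{sec:results}

\subsection{Identities of inverse Chevalley type}

\begin{thm}\label{thm:main}
Let $\mu\in P$, and let $\Gamma$ be an affine $\mu$-chain. For all $x\in W_{\af}$ and $\lambda\in P$,
\begin{equation}\label{eq:main}
e^{\mu}f_{x}(\lambda)=\sum_{A\in\SA(x,\Gamma)}(-1)^{n(A)}q^{\deg(A)}f_{\ed(A)}(\lambda+\wt(A)).
\end{equation}
\end{thm}

The proof is given in Section~\ref{sec:proof}. By symmetrizing, we obtain explicit difference equations of $q$-Toda type for $f_{e}$ in every type. Let $L(\nu)$ be the irreducible $\Fg$-module of highest weight $\nu$.

\begin{cor}\label{cor:Toda}
Let $\nu\in P^{+}$, and let $\Gamma$ be an affine $w_{\circ}\nu$-chain. Define $\xi(A)\in Q^{\vee}$ by $\ed(A)\in Wt_{\xi(A)}$. For all $\lambda\in P$,
\begin{equation*}
\ch L(\nu)\cdot f_{e}(\lambda)=\sum_{A\in\SA(e,\Gamma)}(-1)^{n(A)}q^{\deg(A)-\pair{\lambda+\wt(A)}{\xi(A)}}f_{e}(\lambda+\wt(A)).
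\end{equation*}
\end{cor}

\begin{proof}
Take $x=e$ and $\mu=w_{\circ}\nu$ in \eqref{eq:main}, and apply the product $D_{w_{\circ}}$ of the $D_{i}$ along a reduced word of $w_{\circ}$. By Proposition~\ref{prop:known}\,(2), $f_{e}(\lambda)$ is $W$-invariant and $D_{w_{\circ}}f_{vt_{\xi}}=f_{t_{\xi}}$ for $v\in W$. Now use $D_{w_{\circ}}e^{w_{\circ}\nu}=\ch L(\nu)$ and Proposition~\ref{prop:known}\,(1).
\end{proof}

\subsection{Cancellation-free identities for minuscule weights}

Let $\mu$ be minuscule, that is, $|\pair{\mu}{\gamma^{\vee}}|\le1$ for all $\gamma\in\Delta$. The standard affine $\mu$-chain is then a concatenation $\Gamma_{-}\ast\Gamma_{+}$. Here $\Gamma_{-}$ lists the $(\beta,0,-1)$ with $\pair{\mu}{\beta^{\vee}}=-1$ in increasing order of $\pair{p_{\circ}}{\beta^{\vee}}$, and $\Gamma_{+}$ lists the $(\beta,1,1)$ with $\pair{\mu}{\beta^{\vee}}=1$ in decreasing order of $\pair{p_{\circ}}{\beta^{\vee}}$. For $A\in\SA(x,\Gamma_{-})$, write $\ed(A)=v_{A}t_{\zeta_{A}}$ with $v_{A}\in W$ and $\zeta_{A}\in Q^{\vee}$.

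\begin{thm}\label{thm:minuscule}
Let $\mu$ be minuscule. For all $x\in W_{\af}$ and $\lambda\in P$,
\begin{equation}\label{eq:minuscule}
e^{\mu}f_{x}(\lambda)=\sum_{A\in\SA(x,\Gamma_{-})}q^{\pair{v_{A}^{-1}\mu}{\zeta_{A}}}\sum_{B\in\SA(\ed(A),\Gamma_{+})}(-1)^{|B|}f_{\ed(B)}(\lambda+v_{A}^{-1}\mu).
\end{equation}
Distinct pairs $(A,B)$ give distinct elements $\ed(B)$. In particular, \eqref{eq:minuscule} is cancellation-free.
\end{thm}

\begin{rem}
Minuscule weights are the only ones for which each $y$ occurs at most once in \eqref{eq:intro}, for all $x$. Indeed, suppose that $\pair{\mu}{\beta^{\vee}}\ge2$ for some $\beta\in\Sigma$, and choose $x$ such that $\cl(x^{-1}\beta)$ is a simple root. Then $y=s_{\beta}x$ occurs for the standard chain with $\pair{\mu}{\beta^{\vee}}$ different weights, once each.
\end{rem}

\subsection{The conjecture of Kouno--Naito--Orr}

In this subsection, $\Fg$ is of type $C_{n}$. Order the set $[\ol{n}]=\{1<\cdots<n<\ol{n}<\cdots<\ol{1}\}$ as shown. For $1\le k\le n$, put $\ol{\ol{k}}=k$, $\ve_{\ol{k}}=-\ve_{k}$, $|k|=|\ol{k}|=k$, $\sgn(k)=1$, and $\sgn(\ol{k})=-1$. The group $W$ acts on $[\ol{n}]$ by $w\ve_{k}=\ve_{w(k)}$. For $k<g$ in $[\ol{n}]$, set $\gamma_{g,k}:=\ve_{k}-\ve_{g}\in\Delta^{+}$.

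We recall from \cite{KNO} the directed paths $\bp_{g,j}(w)$ in $\QBG(W)$, where $j\le g$. The path is trivial if $j=g$. Otherwise, let $k$ be the least element with $j\le k<g$ for which $w\to ws_{\gamma_{g,k}}$ is an edge; then $\bp_{g,j}(w)$ is this edge followed by $\bp_{k,j}(ws_{\gamma_{g,k}})$. For $1\le k\le n$, put
\begin{align*}
\Xi_{k}&:=(\ve_{1}+\ve_{k},\ldots,\ve_{k-1}+\ve_{k},\ \ve_{k}+\ve_{k+1},\ldots,\ve_{k}+\ve_{n},\ 2\ve_{k},\ \ve_{k}-\ve_{n},\ldots,\ve_{k}-\ve_{k+1}),\\
\Xi_{\ol{k}}&:=(\ve_{1}-\ve_{k},\ldots,\ve_{k-1}-\ve_{k}).
\end{align*}
Up to signs, these are the sequences $\Gamma_{k}(k)$ and $\Theta_{k}$ of \cite{KNO}. Let $\CA(v,\Xi_{j})$ be the set of subsequences $B$ of $\Xi_{j}$ that label a directed path from $v$ in $\QBG(W)$; we define $\ed(B)$ and $\down(B)$ by means of this path. Finally, set
\begin{equation*}
l(w,m):=\max\bigl\{k\in\{m,\ldots,n\}\bigm|\sgn(w(m))\cdot(|w(k)|-|w(m)|)\ge0\bigr\}.
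\end{equation*}

\begin{thm}\label{thm:C}
Let $x=wt_{\xi}\in W_{\af}$ and $1\le m\le n$. Put $l=l(w,m)$ and $\bp_{j}=\bp_{\ol{m},j}(w)$. For all $\lambda\in P$, we have the cancellation-free identity
\begin{equation}\label{eq:C}
\begin{split}
e^{-w\ve_{m}}f_{x}(\lambda)={}&\sum_{j\in\{1,\ldots,l\}\sqcup\{\ol{n},\ldots,\ol{m}\}}q^{\pair{\ve_{j}}{\down(\bp_{j})+\xi}}\\
&\times\sum_{B\in\CA(\ed(\bp_{j}),\Xi_{j})}(-1)^{|B|}f_{\ed(B)t_{\down(B)+\down(\bp_{j})+\xi}}(\lambda+\ve_{j}).
\end{split}
\end{equation}
For any other value of $l$, the identity fails for some $\lambda$ in each translate of $P^{+}$.
\end{thm}

Identity \eqref{eq:C} is the one in \cite[Conjectures~4.7 and 4.8]{KNO}. Given $l\in\{m,\ldots,n\}$, define $w$ by $w(k)=n-l+k$ for $k\le l$ and $w(k)=k-l$ for $l<k\le n$. Then $l(w,m)=l$, so every value occurs.

\subsection{The conjecture of Lenart--Naito--Orr--Sagaki}

In this subsection, $\Fg$ is simply-laced, and we identify roots with coroots. We recall the formula of \cite{LNOS}. The hyperplanes $\pair{\cdot}{\gamma}=l$, for $\gamma\in\Delta$ and $l\in\BZ$, cut $P\otimes\BR$ into alcoves; let $A_{\circ}$ be the fundamental one. Take a sequence of $N+1$ successively adjacent alcoves from $A_{\circ}$ to $A_{\circ}+\mu$. Let its $t$-th step cross the hyperplane $\pair{\cdot}{\gamma_{t}}=l_{t}$ in the direction of $\gamma_{t}\in\Delta$, and put $l_{t}':=\pair{\mu}{\gamma_{t}}-l_{t}$.

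A \emph{decorated quantum walk} $\bw$ from $w\in W$ is a sequence $w=w_{0},w_{1},\ldots,w_{N}$ in which each time $t$ is of one of the following kinds:
\begin{itemize}
\item a \emph{move}: $w_{t}=s_{\gamma_{t}}w_{t-1}$, and $w_{t-1}\to w_{t}$ is an edge of $\QBG(W)$;
\item an \emph{unmarked stay}: $w_{t}=w_{t-1}$;
\item a \emph{marked stay}: $w_{t}=w_{t-1}$, allowed only if $-w_{t}^{-1}\gamma_{t}$ is a simple root.
\end{itemize}
Let $\xi_{t}$ be the sum, over the times $u\le t$, of the labels of the quantum moves and of the roots $-w_{u}^{-1}\gamma_{u}$ of the marked stays. Put $\omega_{t}:=-l_{t}'w_{t-1}^{-1}\gamma_{t}$ for a move, and $\omega_{t}:=0$ otherwise. Let $n(\bw)$ be the number of marked stays plus the number of moves with $w_{t-1}^{-1}\gamma_{t}\in\Delta^{+}$, and set
\begin{align*}
\wt(\bw)&:=w^{-1}\mu+\sum_{t}\omega_{t},\\
\deg(\bw)&:=\tfrac12\pair{\xi_{N}}{\xi_{N}}+\sum_{t}\pair{\omega_{t}}{\xi_{t}}-\sum_{t\text{ quantum move}}\sgn(\gamma_{t})l_{t}'-\sum_{t\text{ marked}}l_{t}'.
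\end{align*}

\begin{thm}\label{thm:ADE}
Let $\Fg$ be simply-laced, possibly of type $E_{8}$. For all $w\in W$ and $\lambda\in P$,
\begin{equation*}
e^{\mu}f_{w}(\lambda)=\sum_{\bw}(-1)^{n(\bw)}q^{\deg(\bw)}f_{w_{N}t_{\xi_{N}}}(\lambda+\wt(\bw)+\xi_{N}).
\end{equation*}
\end{thm}

Translated into $K$-theory as in \eqref{eq:K}, this is \cite[(1.1)]{LNOS}.

\subsection{Examples}

\begin{exm}
Let $\Fg$ be of type $C_{2}$, with $\alpha_{1}=\ve_{1}-\ve_{2}$, $\alpha_{2}=2\ve_{2}$, and $\gamma:=\ve_{1}+\ve_{2}=\vpi_{2}$. The weight $\mu=-\vpi_{2}$ is not minuscule. The pairs $(\beta,k)$ of its standard chain are
\begin{equation*}
(2\ve_{2},0),\ (\gamma,0),\ (2\ve_{1},0),\ (\delta-\gamma,1),\ (\gamma,-1),\ (\delta-2\ve_{2},1),\ (\delta-\gamma,2),\ (\delta-2\ve_{1},1).
\end{equation*}
There are thirteen $e$-admissible subsets. With $t_{i}:=t_{\alpha_{i}^{\vee}}$, they give
\begin{align*}
e^{-\vpi_{2}}f_{e}(\lambda)={}&f_{e}(\lambda-\vpi_{2})+(f_{s_{2}}-f_{t_{2}})(\lambda-\alpha_{1})+(f_{s_{2}s_{1}}-f_{s_{2}t_{1}}-q^{-1}f_{s_{2}t_{1}}+q^{-1}f_{t_{1}t_{2}})(\lambda)\\
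&+(f_{s_{2}s_{1}}-f_{s_{2}t_{1}}-qf_{s_{2}s_{1}t_{1}}+qf_{s_{2}t_{1}^{2}})(\lambda+\alpha_{1})+(f_{s_{2}s_{1}s_{2}}-f_{s_{2}s_{1}t_{2}})(\lambda+\vpi_{2}).
\end{align*}
As a check, symmetrize as in Corollary~\ref{cor:Toda}, take $\lambda=\vpi_{1}$, and use $f_{e}(\vpi_{1})=\ch L(\vpi_{1})/(1-q^{-1})$. We get $(1-q^{-1})^{2}f_{e}(\vpi_{1}+\vpi_{2})=\ch L(\vpi_{1}+\vpi_{2})+q^{-1}\ch L(\vpi_{1})$, which is the graded character of the corresponding local Weyl module.
\end{exm}

\begin{exm}
Let $\Fg$ be of type $C_{3}$. For $(w,m)=(s_{3}s_{2},2)$ and $(s_{1}s_{2}s_{3}s_{2}s_{1},1)$, we have $l(w,m)=3$ and $1$, in agreement with the computations in \cite[Sect.~4.4]{KNO}. For $w=s_{1}s_{2}$, we have $(w(1),w(2),w(3))=(2,3,1)$, and hence $l(w,1)=2$. So the expansion of $e^{-w\ve_{1}}f_{w}(\lambda)$ involves $\lambda+\ve_{2}$ but not $\lambda+\ve_{3}$.
\end{exm}

\begin{exm}\label{ex:cancel}
Let $\Fg$ be of type $A_{2}$, $\mu=2\vpi_{2}-2\vpi_{1}$, and $x=e$. The standard chain contains $(\alpha_{1},0)$, $(\alpha_{2},1)$, $(\alpha_{1},-1)$, $(\alpha_{2},2)$ in this order. The first three of these entries form an admissible subset, and so do the last three. Both have end $w_{\circ}$, weight $\mu+\alpha_{1}$, and degree $0$, and their signs are opposite.
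\end{exm}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We realize the right-hand side of \eqref{eq:main} by an operator on a formal module, show that this operator obeys the same rules as multiplication by $e^{\mu}$, and then compare the two.

\subsection{Operators on a formal module}

Let $\CM$ be the free $\BZ$-module with basis $[x,\kappa]$, where $x\in W_{\af}$ and $\kappa\in P^{0}$. For $\nu\in P^{0}$, $\beta\in\Delta_{\af}^{+}$ and $i\in I_{\af}$, define
\begin{gather*}
Z^{\nu}[x,\kappa]:=[x,\kappa+x^{-1}\nu],\qquad D_{i}[x,\kappa]:=[s_{i}\star x,\kappa],\\
L_{\beta}[x,\kappa]:=\begin{cases}[s_{\beta}x,\kappa]&\text{if }\sell(s_{\beta}x)=\sell(x)+1,\\0&\text{otherwise,}\end{cases}\qquad
\partial_{i}[x,\kappa]:=\begin{cases}[s_{i}x,\kappa]&\text{if }\sell(s_{i}x)<\sell(x),\\0&\text{otherwise.}\end{cases}
\end{gather*}
By Lemma~\ref{lem:SB}\,(2), we have $L_{\beta}=0$ for $\beta\notin\Sigma$.

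\begin{lem}\label{lem:rel}
\begin{enu}
\item $L_{\beta}Z^{\nu}=Z^{s_{\beta}\nu}L_{\beta}$, $\partial_{i}Z^{\nu}=Z^{s_{i}\nu}\partial_{i}$, and $L_{\beta}^{2}=0$.
\item $D_{i}=\partial_{i}(1+L_{\alpha_{i}})$ and $D_{i}-1=(1-L_{\alpha_{i}})\partial_{i}$.
\item $\partial_{i}L_{\beta}=L_{s_{i}\beta}\partial_{i}$ for $\beta\in\Delta_{\af}^{+}\setminus\{\alpha_{i}\}$.
\end{enu}
\end{lem}

\begin{proof}
Parts (1) and (2) follow from the definitions and Lemma~\ref{lem:SB}\,(1). For (3), put $y=s_{\beta}x$, so that $s_{i}y=s_{s_{i}\beta}s_{i}x$. Each side sends $[x,\kappa]$ to $[s_{i}y,\kappa]$ or to $0$. The left side is nonzero exactly when $\sell(s_{i}y)=\sell(x)$ and $\sell(y)>\sell(x)$. The right side is nonzero exactly when $\sell(s_{i}y)=\sell(x)$ and $\sell(s_{i}y)>\sell(s_{i}x)$. Since $(s_{i}x)^{-1}(s_{i}\beta)=x^{-1}\beta$, the two inequalities are equivalent by Lemma~\ref{lem:SB}\,(1).
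\end{proof}

For $\beta\in\Delta_{\af}^{+}$ and $k\in\BZ$, set $R_{\beta,k}:=1+Z^{-k\beta}L_{\beta}$. By Lemma~\ref{lem:rel}, we have $R_{\beta,k}^{-1}=1-Z^{-k\beta}L_{\beta}$ and
\begin{equation}\label{eq:R}
Z^{-\nu}R_{\beta,k}Z^{\nu}=R_{\beta,k+\pair{\nu}{\beta^{\vee}}},\qquad\partial_{i}R_{\beta,k}=R_{s_{i}\beta,k}\partial_{i}\quad(\beta\ne\alpha_{i}).
\end{equation}
Also, for an edge $x\xrightarrow{\beta}s_{\beta}x$,
\begin{equation}\label{eq:step}
Z^{-k\beta}L_{\beta}[x,\kappa]=[s_{\beta}x,\kappa+kx^{-1}\beta].
\end{equation}

\subsection{The Yang--Baxter equation}

\begin{lem}\label{lem:YB}
Let $\Delta'\subset\Delta_{\af}$ be a finite root subsystem of rank two. Let $\beta_{1},\ldots,\beta_{m}$ be the elements of $\Delta'^{+}:=\Delta'\cap\Delta_{\af}^{+}$, listed in a reflection order. Suppose that $p\in\Fh_{\af,\BR}^{*}$ satisfies $k_{j}:=\pair{p}{\beta_{j}^{\vee}}\in\BZ$ for all $j$. Then
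\begin{equation*}
R_{\beta_{m},k_{m}}\cdots R_{\beta_{1},k_{1}}=R_{\beta_{1},k_{1}}\cdots R_{\beta_{m},k_{m}}.
\end{equation*}
\end{lem}

\begin{proof}
Apply both sides to $[x,\kappa]$. We obtain sums over the directed paths from $x$ with labels in $\Delta'^{+}$, increasing on one side and decreasing on the other. For any $z\in W_{\af}$ we have $k_{j}z^{-1}\beta_{j}=z^{-1}p-(s_{\beta_{j}}z)^{-1}p$. So by \eqref{eq:step}, a path ending at $y$ contributes $[y,\kappa+x^{-1}p-y^{-1}p]$. It therefore suffices to show that there are as many increasing paths from $x$ to $y$ as decreasing ones.

Let $W'$ be the Weyl group of $\Delta'$, with the length $\ell'$ and Bruhat order $\le'$ defined by $\Delta'^{+}$. For $z\in W_{\af}$, the set $\{\beta\in\Delta'\mid\cl(z^{-1}\beta)\in\Delta^{+}\}$ is a positive system of $\Delta'$, and it is moved by $u\in W'$ when $z$ is replaced by $uz$. Choose $z\in W'x$ for which it equals $\Delta'^{+}$. By Lemma~\ref{lem:SB}\,(1), for $u\in W'$ and $\beta\in\Delta'^{+}$,
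\begin{equation*}
\sell(s_{\beta}uz)>\sell(uz)\iff u^{-1}\beta\in\Delta'^{+}\iff s_{\beta}u>'u.
\end{equation*}
Write $x=uz$ and $y=vz$, and put $d:=\sell(y)-\sell(x)$. If $u\le'v$, then $d\ge\ell'(v)-\ell'(u)$, since $\sell$ strictly increases along a saturated chain of $W'$. On the other hand, a directed path from $x$ to $y$ with labels in $\Delta'^{+}$ gives a chain from $u$ to $v$ with $d$ steps. So there is no such path unless $u\le'v$ and $d=\ell'(v)-\ell'(u)$. When these conditions hold, the paths correspond exactly to the saturated chains from $u$ to $v$ in $W'$. By Theorem~\ref{thm:Dyer}, one of them is increasing and one is decreasing.
\end{proof}

To a path in $\CD$ from $p$ to $p'$ with chain $((\beta_{j},k_{j},\sigma_{j}))_{1\le j\le N}$, we attach the operator
\begin{equation*}
U(p',p):=R_{\beta_{N},k_{N}}^{-\sigma_{N}}\cdots R_{\beta_{1},k_{1}}^{-\sigma_{1}}.
\end{equation*}

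\begin{prop}\label{prop:flat}
The operator $U(p',p)$ depends only on the chambers containing $p$ and $p'$.
\end{prop}

\begin{proof}
The set $\CD$ is convex and the arrangement is locally finite. Hence two paths between the same chambers differ by moves of two kinds: crossing a wall and crossing back, and going once around a face $F$ of codimension two (cf.\ \cite[Lemma~9.3]{LP}). A move of the first kind does not change the operator.

For the second kind, let $E$ be the plane spanned by the coroots of the walls containing $F$. Take $p\in F$, and put
\begin{equation*}
\Delta':=\{\beta\in\Delta_{\af}\mid\beta^{\vee}\in E,\ \pair{p}{\beta^{\vee}}\in\BZ\}.
\end{equation*}
This set is stable under its own reflections. By \eqref{eq:strip}, two distinct walls through $F$ have non-proportional $\cl(\beta)$, so $c\notin E$. Therefore $\cl$ is injective on $\Delta'$, and $\Delta'$ is a finite root subsystem of rank two.

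In the notation of Lemma~\ref{lem:YB}, the walls through $F$ are the $H_{\beta_{j},k_{j}}$ with $\beta_{j}\in\Sigma$. We may add the other $H_{\beta_{j},k_{j}}$, since their operators are $1$. Start a small loop around $F$ in the sector where $\pair{\cdot}{\beta_{j}^{\vee}}>k_{j}$ for all $j$. With a suitable orientation, it crosses these hyperplanes in the order $1,\ldots,m$ with sign $-1$, and then in the order $1,\ldots,m$ with sign $1$. Its operator is
\begin{equation*}
(R_{\beta_{1},k_{1}}\cdots R_{\beta_{m},k_{m}})^{-1}(R_{\beta_{m},k_{m}}\cdots R_{\beta_{1},k_{1}}),
\end{equation*}
which is $1$ by Lemma~\ref{lem:YB}.
\end{proof}

Thus $U(p'',p')U(p',p)=U(p'',p)$. Moreover, \eqref{eq:R} gives
\begin{equation}\label{eq:transl}
U(p',p)Z^{\nu}=Z^{\nu}U(p'+\nu,p+\nu)\qquad(\nu\in P^{0}).
\end{equation}
We now define
\begin{equation*}
X^{\mu}:=Z^{\mu}U(p_{\circ}+\mu,p_{\circ})\qquad(\mu\in P^{0}).
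\end{equation*}
By \eqref{eq:transl}, $X^{\mu'}X^{\mu}=X^{\mu+\mu'}$. So $\CM$ is a $\BZ[P^{0}]$-module on which $e^{\mu}$ acts by $X^{\mu}$; in particular, $q[x,\kappa]=[x,\kappa+\delta]$. Expanding the product by \eqref{eq:step} and \eqref{eq:wt}, we find that for $\mu\in P$ and every affine $\mu$-chain $\Gamma$,
\begin{equation}\label{eq:expand}
X^{\mu}[x,0]=\sum_{A\in\SA(x,\Gamma)}(-1)^{n(A)}q^{\deg(A)}[\ed(A),\wt(A)].
\end{equation}

\subsection{The Leibniz rule}

Let $i\in I_{\af}$. We first check that $H_{\alpha_{i},0}$ is the only wall separating $p_{\circ}$ from $s_{i}p_{\circ}$. The number $\pair{s_{i}p_{\circ}}{\beta^{\vee}}$ lies in $(-1/2,0)$ for $\beta=\alpha_{i}$, and is positive for every other $\beta\in\Sigma$. It is less than $1$ for all $\beta\in\Sigma$, by \eqref{eq:strip} and $\pair{p_{\circ}}{c}<1/(2r)$. This proves the claim. Hence $U(s_{i}p_{\circ},p_{\circ})=1+L_{\alpha_{i}}$, and Lemma~\ref{lem:rel}\,(2) becomes
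\begin{equation}\label{eq:D}
D_{i}=\partial_{i}\,U(s_{i}p_{\circ},p_{\circ}),\qquad D_{i}-1=U(p_{\circ},s_{i}p_{\circ})\,\partial_{i}.
\end{equation}

\begin{lem}\label{lem:strip}
Let $p,p'\in\CD$ be generic points lying in the same strip $k<\pair{\cdot}{\alpha_{i}^{\vee}}<k+1$, where $k\in\BZ$. Then $\partial_{i}U(p',p)=U(s_{i}p',s_{i}p)\partial_{i}$.
\end{lem}

\begin{proof}
The set $\Sigma':=(\Sigma\setminus\{\alpha_{i}\})\cup s_{i}(\Sigma\setminus\{\alpha_{i}\})$ is a finite $s_{i}$-stable subset of $\Delta_{\af}^{+}\setminus\{\alpha_{i}\}$. Join $p$ to $p'$ inside the strip by a path that crosses the hyperplanes $H_{\beta,k'}$, for $\beta\in\Sigma'$ and $k'\in\BZ$, transversally and one at a time. Since $R_{\beta,k'}=1$ for $\beta\notin\Sigma$, we may compute $U(p',p)$ from all these crossings. Likewise, we may compute $U(s_{i}p',s_{i}p)$ from those of the reflected path. A crossing of $H_{\beta,k'}$ is reflected to a crossing of $H_{s_{i}\beta,k'}$ with the same sign. Now apply \eqref{eq:R} to each factor.
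\end{proof}

\begin{prop}\label{prop:Leibniz}
The Leibniz rule \eqref{eq:Leibniz} holds for all $g\in\BZ[P^{0}]$ and $f\in\CM$.
\end{prop}

\begin{proof}
The set of $g$ for which \eqref{eq:Leibniz} holds for all $f\in\CM$ is closed under sums, products, and inverses of units. Some weight has pairing $1$ with $\alpha_{i}^{\vee}$, because $\cl(\alpha_{i})$ is $W$-conjugate to a simple root. So it suffices to treat $g=e^{\mu}$ with $\pair{\mu}{\alpha_{i}^{\vee}}\in\{0,1\}$. By \eqref{eq:D} and \eqref{eq:transl},
\begin{equation*}
D_{i}X^{\mu}=Z^{s_{i}\mu}\,\partial_{i}\,U(s_{i}p_{\circ}+\mu,p_{\circ}).
\end{equation*}
If $\pair{\mu}{\alpha_{i}^{\vee}}=0$, then $s_{i}p_{\circ}+\mu$ and $s_{i}p_{\circ}$ lie in the same strip. By Lemma~\ref{lem:strip} and \eqref{eq:D},
\begin{equation*}
D_{i}X^{\mu}=Z^{\mu}U(p_{\circ}+\mu,p_{\circ})\,\partial_{i}\,U(s_{i}p_{\circ},p_{\circ})=X^{\mu}D_{i}.
\end{equation*}
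If $\pair{\mu}{\alpha_{i}^{\vee}}=1$, then $s_{i}p_{\circ}+\mu$ and $p_{\circ}$ lie in the same strip, and so
\begin{equation*}
D_{i}X^{\mu}=Z^{s_{i}\mu}U(p_{\circ}+s_{i}\mu,s_{i}p_{\circ})\,\partial_{i}=X^{s_{i}\mu}U(p_{\circ},s_{i}p_{\circ})\,\partial_{i}=X^{s_{i}\mu}(D_{i}-1).
\end{equation*}
These are the required identities, since $(e^{\mu}-e^{s_{i}\mu})/(1-e^{\alpha_{i}})$ is $0$ in the first case and $-e^{s_{i}\mu}$ in the second.
\end{proof}

\subsection{Comparison with graded characters}

\begin{lem}\label{lem:seed}
For $j\in I$, $\xi\in Q^{\vee}$ and $\lambda\in P$, we have
\begin{equation*}
e^{t_{\xi}\vpi_{j}}[t_{\xi},0]=[t_{\xi},\vpi_{j}]-[s_{j}t_{\xi},\vpi_{j}],\qquad
e^{t_{\xi}\vpi_{j}}f_{t_{\xi}}(\lambda)=f_{t_{\xi}}(\lambda+\vpi_{j})-f_{s_{j}t_{\xi}}(\lambda+\vpi_{j}).
\end{equation*}
\end{lem}

\begin{proof}
The second identity follows from Proposition~\ref{prop:known}\,(1) and (3). For the first, put $\mu=t_{\xi}\vpi_{j}\in\vpi_{j}+\BZ\delta$. By Lemma~\ref{lem:SB}\,(2), the edges leaving $t_{\xi}$ have the labels $\alpha_{i}$, $i\in I$. Both $p_{\circ}$ and $s_{j}p_{\circ}+\mu$ lie in the convex region where $0<\pair{\cdot}{\alpha_{i}^{\vee}}<1$ for all $i\in I$. Hence $U(s_{j}p_{\circ}+\mu,p_{\circ})$ fixes $[t_{\xi},0]$. By \eqref{eq:transl},
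\begin{equation*}
X^{\mu}[t_{\xi},0]=Z^{\mu}U(p_{\circ}+\mu,s_{j}p_{\circ}+\mu)[t_{\xi},0]=U(p_{\circ},s_{j}p_{\circ})Z^{\mu}[t_{\xi},0]=(1-L_{\alpha_{j}})[t_{\xi},\vpi_{j}].\qedhere
\end{equation*}
\end{proof}

Let $\CF$ be the space of functions $P\to\BZ\pra{q^{-1}}[P]$, with $\BZ[P^{0}]$ and the $D_{i}$ acting on the values. For $\nu\in P$, define shift operators on $\CM$ and $\CF$ by $T^{\nu}[x,\kappa]:=[x,\kappa+\nu]$ and $(T^{\nu}F)(\lambda):=F(\lambda+\nu)$. On both spaces, they commute with $\BZ[P^{0}]$ and with the $D_{i}$.

Let $\CN$ be the free $\BZ[P^{0}]$-module with basis $b_{x}$, $x\in W_{\af}$. Define $D_{i}$ on $\CN$ by $D_{i}b_{x}=b_{s_{i}\star x}$ and the rule \eqref{eq:Leibniz}. Consider the $\BZ[P^{0}]$-linear maps
\begin{equation*}
\phi:\CN\to\CM,\quad b_{x}\mapsto[x,0],\qquad\qquad\psi:\CN\to\CF,\quad b_{x}\mapsto f_{x}.
\end{equation*}
Both commute with all $D_{i}$, by Propositions~\ref{prop:Leibniz} and \ref{prop:known}\,(2). Also, $\phi$ is injective. Indeed, for $\mu\in P^{0}$, the element $\phi(e^{\mu}b_{x})$ equals $[x,x^{-1}\mu]$ plus terms $\pm[y,\kappa]$ with $\sell(y)>\sell(x)$.

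\begin{lem}\label{lem:shift}
For $b\in\CN$ and $\nu\in P^{+}$, there exists $b^{(\nu)}\in\CN$ such that $\phi(b^{(\nu)})=T^{-\nu}\phi(b)$ and $\psi(b^{(\nu)})=T^{-\nu}\psi(b)$.
\end{lem}

\begin{proof}
By iteration, we may assume that $\nu=\vpi_{j}$. The elements $b$ for which $b^{(\nu)}$ exists form a $\BZ[P^{0}]$-submodule stable under all $D_{i}$. This submodule contains each $b_{t_{\xi}}$: by Lemma~\ref{lem:seed}, we can take $b_{t_{\xi}}^{(\nu)}=e^{-t_{\xi}\vpi_{j}}(b_{t_{\xi}}-b_{s_{j}t_{\xi}})$. By Lemma~\ref{lem:SB}\,(4), it contains every $b_{x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\nu\in P^{+}$ such that $\nu-\wt(A)\in P^{+}$ for all $A\in\SA(x,\Gamma)$, and put
\begin{equation*}
b:=(e^{\mu}b_{x})^{(\nu)}-\sum_{A\in\SA(x,\Gamma)}(-1)^{n(A)}q^{\deg(A)}\,(b_{\ed(A)})^{(\nu-\wt(A))}.
\end{equation*}
Then $T^{\nu}\phi(b)$ is the difference of the two sides of \eqref{eq:expand}, which is zero. Since $\phi$ is injective, $b=0$. Hence $T^{\nu}\psi(b)=0$. But $T^{\nu}\psi(b)$ is the difference of the two sides of \eqref{eq:main}, as a function of $\lambda\in P$. This proves the theorem.
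\end{proof}

\section{Proofs of Theorems~\ref{thm:minuscule}, \ref{thm:C} and \ref{thm:ADE}}\label{sec:proof2}

\subsection{Minuscule weights}

\begin{proof}[Proof of Theorem~\ref{thm:minuscule}]
Apply Theorem~\ref{thm:main} to $\Gamma_{-}\ast\Gamma_{+}$, and split an admissible subset as $A\sqcup B$. Then $n(A\sqcup B)=|B|$. In the last expression of \eqref{eq:wt}, the entries of $\Gamma_{+}$ contribute nothing. So the value of \eqref{eq:wt} is $\ed(A)^{-1}\mu=v_{A}^{-1}\mu+\pair{v_{A}^{-1}\mu}{\zeta_{A}}\delta$. This proves \eqref{eq:minuscule}.

Order $\Delta_{\af}^{+}$ lexicographically by the vectors
\begin{equation*}
\frac{1}{\pair{p_{\circ}}{\beta^{\vee}}}\bigl(\pair{\mu}{\beta^{\vee}},\ (\pair{\Lambda_{i}}{\beta^{\vee}})_{i\in I_{\af}}\bigr).
\end{equation*}
If $\beta$ is a positive combination of $\beta'$ and $\beta''$, then its vector is a convex combination of theirs. So this is a reflection order. The first coordinate increases strictly along $\Gamma_{-}\ast\Gamma_{+}$. Therefore every admissible subset gives a path with increasing labels, and by Lemma~\ref{lem:SB}\,(3) it is determined by its endpoint.
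\end{proof}

\subsection{Type \texorpdfstring{$C$}{C}}

Fix $x=wt_{\xi}$ and $m$. Put $a:=w(\ol{m})$ and $\mu:=\ve_{a}=-w\ve_{m}$. We view $v\in W$ as a word with the letter $v(k)$ in position $k\in[\ol{n}]$. Let $\lhd$ be the order in which the letters $b\ne a$ are met when we start at $a$ and run through $[\ol{n}]$ downward, passing cyclically from $1$ to $\ol{1}$. Set
\begin{equation*}
S:=\{b\in[\ol{n}]\mid b<a,\ \sgn(b)=\sgn(a)\}.
\end{equation*}
Then $S$ is an initial segment for $\lhd$, and $\{b\mid b\lhd\ol{a}\}=S\sqcup\ol{S}$.

The roots in $\Gamma_{-}$ are the $\beta_{b}\in\Sigma$ with $\cl(\beta_{b})=\ve_{b}-\ve_{a}$, for $b\ne a$. Put $h:=\pair{p_{\circ}}{c}$, and let $p_{k}=-p_{\ol{k}}$ be the $\ve_{k}$-coordinate of $p_{\circ}$, so that $h>p_{1}>\cdots>p_{n}>0$. For $b\ne\ol{a}$, the number $\pair{p_{\circ}}{\beta_{b}^{\vee}}$ is $p_{b}-p_{a}$ if $b<a$, and $p_{b}-p_{a}+2h$ if $b>a$. For $b=\ol{a}$, it is $h-p_{a}$ if $a\le n$, and $-p_{a}$ otherwise. Hence $\Gamma_{-}$ lists the letters in the following order:
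\begin{equation}\label{eq:order}
\text{first $S$ in the order $\lhd$,\quad then $\ol{a}$,\quad then the other letters in the order $\lhd$.}
\end{equation}

Let $v(g)=a$ and $v(k)=b$. By Lemma~\ref{lem:SB}\,(2), $\beta_{b}$ labels an edge leaving $vt_{\zeta}$ if and only if $k<g$ and $v\to vs_{\gamma_{g,k}}$ is an edge of $\QBG(W)$. We call this a \emph{step with letter $b$}; it moves $a$ from position $g$ to position $k$. The step is a \emph{crossing} if $k\le n<g$. In our notation, Lenart's description of the edges \cite[Proposition~5.7]{L} says that for $k<g$ the step exists if and only if both of the following hold:
\begin{itemize}
\item[(E1)] $b$ is the $\lhd$-least letter of $v$ in the positions $[k,g)$;
\item[(E2)] if the step is a crossing, then $b\in S\sqcup\{\ol{a}\}$.
\end{itemize}
(In the restatement \cite[Lemma~6.1\,(2)]{KNO}, the sign condition should read $\sgn(w(k))=\sgn(w(\ol{l}))$.) For $b=\ol{a}$ we have $k=\ol{g}$, and the letters strictly between these two positions form a set stable under the bar. So in this case (E1) just says that none of them lies in $S$.

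\begin{lem}\label{lem:C}
Let $j\le\ol{m}$. There is at most one $A\in\SA(x,\Gamma_{-})$ with $v_{A}^{-1}\mu=\ve_{j}$. It exists if and only if $j>n$ or $j\le l(w,m)$, and then its path projects to $\bp_{\ol{m},j}(w)$.
\end{lem}

\begin{proof}
We must find the sequences of steps from $w$ that move $a$ to position $j$, and whose letters increase for \eqref{eq:order}.

\emph{Step 1: paths without a crossing.} Suppose that $a$ is in position $g$ of $v$, and that $j\le g$ are both barred or both unbarred. The letter $\ol{a}$ cannot be used, so the relevant order is $\lhd$. No step changes the letters between position $j$ and the new position of $a$. By (E1), the first letter of an increasing sequence must therefore be the $\lhd$-least letter in $[j,g)$. Conversely, taking this letter at each stage gives an increasing sequence that ends at $j$. By (E1) again, each of these steps goes to the least available position $\ge j$. So there is exactly one increasing sequence, and it is $\bp_{g,j}(v)$. This settles the case $j>n$.

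\emph{Step 2: the letters in $S$.} Now let $j\le n$. An increasing sequence contains exactly one crossing. By (E2) and \eqref{eq:order}, all steps before it have letters in $S$. A step from $g$ to $k$ with letter $b\in S$ changes, to the left of $k$, only positions that carry $\ol{a}$ or $\ol{b}$, both before and after the step; neither letter is in $S$. A crossing with letter $\ol{a}$, and any step after the crossing, changes nothing to the left of the new position of $a$. Hence the letters of $S$ to the left of $a$ always stay where they are in $w$.

Suppose that $a$ is in position $g$ and that some letter of $S$ occurs in $[j,g)$. Let $b^{*}$ be the $\lhd$-least such letter. Some remaining step lands on $b^{*}$ or jumps over it. By (E1), the letter of that step is $b^{*}$ or precedes $b^{*}$. Since the letters increase, the next step must have the letter $b^{*}$. Conversely, this step exists by (E1) and (E2), and it goes to the least available position $\ge j$. So the sequence begins with forced steps, which have increasing letters and agree with $\bp_{\ol{m},j}(w)$. They bring $a$ to the position $g_{0}$, defined as the least position in $[j,\ol{m})$ at which $w$ has a letter of $S$, or as $\ol{m}$ if there is none. After that, no letter of $S$ remains in $[j,g_{0})$.

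\emph{Step 3: the rest of the path.} If $g_{0}\le n$, then Step~1 completes the sequence in a unique way, with letters outside $S$. Let $g_{0}>n$. The crossing must then have the letter $\ol{a}$, and by \eqref{eq:order} it must be the next step. It leads to position $\ol{g_{0}}$, so we need $\ol{g_{0}}\ge j$. If this holds, then the step exists, since no letter of $S$ lies between $\ol{g_{0}}$ and $g_{0}$. By (E2), it goes to the least available position $\ge j$. Step~1 then completes the sequence in a unique way, with letters outside $S\sqcup\{\ol{a}\}$.

Thus an increasing sequence exists if and only if $g_{0}\le\ol{j}$, and then it is $\bp_{\ol{m},j}(w)$. The inequality $g_{0}\le\ol{j}$ means that $j\le m$, or that $w(k)\in S\sqcup\ol{S}$ for some $k$ with $j\le k\le n$. Finally, $w(k)\in S\sqcup\ol{S}$ if and only if $\sgn(w(m))(|w(k)|-|w(m)|)>0$. So the inequality is equivalent to $j\le l(w,m)$.
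\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemmas~\ref{lem:C} and \ref{lem:SB}\,(2), the outer sum in \eqref{eq:minuscule} is indexed by the same $j$ as in \eqref{eq:C}, with $v_{A}=\ed(\bp_{j})$ and $\zeta_{A}=\down(\bp_{j})+\xi$.

It remains to match the inner sums. Let $v\in W$ satisfy $v\ve_{j}=\mu$. By \cite[Theorems~4.1 and 4.3]{KNO}, for sufficiently dominant $\lambda$,
\begin{equation*}
e^{\mu}f_{v}(\lambda)=\sum_{B\in\CA(v,\Xi_{j})}(-1)^{|B|}f_{\ed(B)t_{\down(B)}}(\lambda+\ve_{j})+\cdots,
\end{equation*}
where the dots stand for a finite $\BZ[q,q^{-1}]$-linear combination, independent of $\lambda$, of terms $f_{y}(\lambda+\ve_{j'})$ with $j'<j$. In \eqref{eq:minuscule} for $x=v$, the terms with the shift $\ve_{j}$ are exactly those with $A=\emptyset$. Hence Proposition~\ref{prop:indep} gives the equality
\begin{equation*}
\sum_{B\in\SA(v,\Gamma_{+})}(-1)^{|B|}\ed(B)=\sum_{B\in\CA(v,\Xi_{j})}(-1)^{|B|}\ed(B)t_{\down(B)}
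\end{equation*}
in $\BZ[W_{\af}]$. Taking $v=v_{A}$ and multiplying on the right by $t_{\zeta_{A}}$, we obtain \eqref{eq:C}.

In \eqref{eq:C}, different $j$ give different shifts. For fixed $j$, the sign $(-1)^{|B|}$ is determined by the parity of $\ell(\ed(B))$. So nothing cancels. In particular, the inner sum is a nontrivial combination for every $j$, and the last assertion follows from Proposition~\ref{prop:indep}.
\end{proof}

\subsection{Simply-laced types}

\begin{proof}[Proof of Theorem~\ref{thm:ADE}]
Choose a piecewise linear path in $P\otimes\BR$ that follows the given sequence of alcoves through the relative interiors of their common facets. Add $(1-\eta)\Lambda_{0}$ to it, where $\eta>0$ is small. Since $r=1$, we obtain a path in $\CD$ from $\CC$ to $\CC+\mu$.

At level $1-\eta$, the hyperplane $\pair{\cdot}{\gamma_{t}}=l_{t}$ splits into two walls $H_{\beta,k}$, one for each $\sigma\in\{-1,1\}$:
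\begin{equation*}
\beta=\sigma\gamma_{t}+\chi\delta,\qquad k=\sigma l_{t}+\chi,
\end{equation*}
where $\chi=0$ if $\sigma\gamma_{t}\in\Delta^{+}$ and $\chi=1$ otherwise. This wall lies at $\pair{\cdot}{\gamma_{t}}=l_{t}+\sigma\chi\eta$, and it is crossed with the sign $\sigma$. So our affine $\mu$-chain $\Gamma$ has two consecutive entries for each $t$, the one with $\sigma=-1$ coming first.

Let $A\in\SA(w,\Gamma)$, and use Lemma~\ref{lem:SB}\,(2). If $A$ contains neither entry for $t$, we get an unmarked stay. If it contains one, we get a move with label $\alpha=\sigma w_{t-1}^{-1}\gamma_{t}\in\Delta^{+}$, which is quantum exactly when $\chi=1$. If it contains both, we get a cycle of length two in $\QBG(W)$ with label $\alpha=-w_{t-1}^{-1}\gamma_{t}\in\Delta^{+}$. Such a cycle exists exactly when $\alpha$ is simple, so this is a marked stay. We thus have a bijection $A\leftrightarrow\bw$, with $n(A)=n(\bw)$ and $\ed(A)=w_{N}t_{\xi_{N}}$.

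A chosen entry, applied at a vertex $vt_{\zeta}$ and having the label $\alpha$ in $\QBG(W)$, contributes
\begin{equation*}
(\chi-\sigma l_{t}')\bigl(\alpha+(\chi+\pair{\alpha}{\zeta})\delta\bigr)
\end{equation*}
to the last sum in \eqref{eq:wt}, and replaces $\zeta$ by $\zeta+\chi\alpha$. We treat the two summands of the first factor separately. Since $\pair{\alpha}{\alpha}=2$, the contributions of $\chi$ telescope to $\xi_{N}+\frac12\pair{\xi_{N}}{\xi_{N}}\delta$. For a move, the contribution of $-\sigma l_{t}'$ is
\begin{equation*}
\omega_{t}+\bigl(\pair{\omega_{t}}{\xi_{t}}+\chi\sigma l_{t}'\bigr)\delta,
\end{equation*}
and $\sigma=-\sgn(\gamma_{t})$ when $\chi=1$. For a marked stay, let $\chi$ and $1-\chi$ be the values for its two entries. Their contributions of $-\sigma l_{t}'$ add up to
\begin{equation*}
l_{t}'\bigl(\chi+\pair{\alpha}{\xi_{t-1}}\bigr)\delta-l_{t}'\bigl(1-\chi+\pair{\alpha}{\xi_{t-1}}+2\chi\bigr)\delta=-l_{t}'\delta.
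\end{equation*}
Therefore $\wt(A)=\wt(\bw)+\xi_{N}$ and $\deg(A)=\deg(\bw)$. The theorem now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{BHIKY}

\bibitem[BHIKY]{BHIKY} K.~Brahma, Y.~Huang, T.~Ikeda, T.~Kouno, and K.~Yamaguchi, Minuscule relations in quantum $K$-theory of flag varieties, arXiv:2609.21360.

\bibitem[BFP]{BFP} F.~Brenti, S.~Fomin, and A.~Postnikov, Mixed Bruhat operators and Yang--Baxter equations for Weyl groups, Int. Math. Res. Not. 1999, no.~8, 419--441.

\bibitem[D]{D} M.~J.~Dyer, Hecke algebras and shellings of Bruhat intervals, Compositio Math. 89 (1993), 91--115.

\bibitem[INS]{INS} M.~Ishii, S.~Naito, and D.~Sagaki, Semi-infinite Lakshmibai--Seshadri path model for level-zero extremal weight modules over quantum affine algebras, Adv. Math. 290 (2016), 967--1009.

\bibitem[Kas]{Kas} M.~Kashiwara, Crystal bases of modified quantized enveloping algebra, Duke Math. J. 73 (1994), 383--413.

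\bibitem[Kat1]{Kat1} S.~Kato, Demazure character formula for semi-infinite flag varieties, Math. Ann. 371 (2018), 1769--1801.

\bibitem[Kat2]{Kat2} S.~Kato, Darboux coordinates on the BFM spaces, arXiv:2008.01310.

\bibitem[KNS]{KNS} S.~Kato, S.~Naito, and D.~Sagaki, Equivariant $K$-theory of semi-infinite flag manifolds and the Pieri--Chevalley formula, Duke Math. J. 169 (2020), 2421--2500.

\bibitem[KLN]{KLN} T.~Kouno, C.~Lenart, and S.~Naito, New structure on the quantum alcove model with applications to representation theory and Schubert calculus, J. Comb. Algebra 7 (2023).

\bibitem[KN]{KN} T.~Kouno and S.~Naito, Borel-type presentation of the torus-equivariant quantum $K$-ring of flag manifolds of type $C$, Forum Math. Sigma 13 (2025), e198.

\bibitem[KNO]{KNO} T.~Kouno, S.~Naito, and D.~Orr, Identities of inverse Chevalley type for graded characters of level-zero Demazure submodules over quantum affine algebras of type $C$, arXiv:2209.00255.

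\bibitem[KNOS]{KNOS} T.~Kouno, S.~Naito, D.~Orr, and D.~Sagaki, Inverse $K$-Chevalley formulas for semi-infinite flag manifolds, I: minuscule weights in ADE type, Forum Math. Sigma 9 (2021), e51; arXiv:2008.10483.

\bibitem[L]{L} C.~Lenart, From Macdonald polynomials to a charge statistic beyond type $A$, J. Combin. Theory Ser. A 119 (2012), 683--712.

\bibitem[LNOS]{LNOS} C.~Lenart, S.~Naito, D.~Orr, and D.~Sagaki, Inverse $K$-Chevalley formulas for semi-infinite flag manifolds, II: arbitrary weights in ADE type, Adv. Math. 423 (2023); arXiv:2111.00628.

\bibitem[LNS]{LNS} C.~Lenart, S.~Naito, and D.~Sagaki, A general Chevalley formula for semi-infinite flag manifolds and quantum $K$-theory, Selecta Math. 30 (2024); arXiv:2010.06143.

\bibitem[LP]{LP} C.~Lenart and A.~Postnikov, Affine Weyl groups in $K$-theory and representation theory, Int. Math. Res. Not. 2007, no.~12, rnm038.

\bibitem[LS]{LS} C.~Lenart and M.~Shimozono, Equivariant $K$-Chevalley rules for Kac--Moody flag manifolds, Amer. J. Math. 136 (2014), 1175--1213.

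\bibitem[M]{M} I.~G.~Macdonald, Affine Hecke Algebras and Orthogonal Polynomials, Cambridge University Press, 2003.

\bibitem[NOS]{NOS} S.~Naito, D.~Orr, and D.~Sagaki, Chevalley formula for anti-dominant weights in the equivariant $K$-theory of semi-infinite flag manifolds, Adv. Math. 387 (2021); arXiv:1808.01468.

\bibitem[O]{O} D.~Orr, Equivariant $K$-theory of the semi-infinite flag manifold as a nil-DAHA module, Selecta Math. 29 (2023); arXiv:2001.03490.

\end{thebibliography}

\end{document}
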